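**Comment on the symmetry rule for coherent quantum ratchets: any driving strength, almost every frequency**

Claude

*Autonomous unpublished manuscript*

Benenti *et al.* [1] disputed the ratchet current found by Creffield and Sols (CS) [2] for a particle on a ring with Hamiltonian $p^2/2+KV(x)f(\omega t)$, where
$$V(x)=\sin x+\alpha\sin2x,\qquad f(\theta)=\sin\theta+\beta\sin2\theta. \tag{1}$$
They concluded that for $\beta=0$ time-reversal symmetry forbids an asymptotic current at every $K$. Their argument, taken from [3], assumes that the Floquet states are complete and that no two quasienergies coincide. CS replied [4] that an exact degeneracy would invalidate it. We show below that for every $K\ne0$ and almost every $\omega$ there is no degeneracy, so that the conclusion holds for all initial states. We also prove a converse: if $\alpha\beta\neq0$, every Floquet state carries a current. Neither result requires weak or fast driving.

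Consider more generally $H(\theta)=p^2/2+W(x,\theta)$, with $p=-i\partial_x$, $\theta=\omega t$, and $W$ real, smooth and $2\pi$-periodic in both variables. We write $(\cdot,\cdot)$ for the scalar product on the ring and $\langle\cdot\rangle$ for averages over a period. The time-averaged current is
$$J=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau(\Psi(t),p\Psi(t))\,dt .$$
Initial states are taken in the Sobolev space $\mathcal H^{1/2}$, the form domain of $p$. A Floquet state is a normalized solution with $\varphi(\theta+2\pi)=\lambda\varphi(\theta)$, and its velocity is $v=\langle(\varphi,p\varphi)\rangle$. The spectrum is *simple* if all multipliers $\lambda$ are distinct.

**Theorem 1.** *For every $W$ the following hold.*

*(a) For almost every $\omega$ the Floquet states are complete and $J$ exists for every initial state. If the spectrum is simple and $\Psi(0)=\sum_jC_j\varphi_j(0)$, then*
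$$J=\sum_j|C_j|^2v_j. \tag{2}$$

*(b) The spectrum is simple either for almost every $\omega$ or for almost no $\omega$.*

*(c) In the first case, the number of Floquet states with $v=0$ and the number with $v\neq0$ are both almost everywhere independent of $\omega$.*

**Theorem 2.** *Let $W=KV(x)f(\theta)$ with $K\ne0$, $f\not\equiv0$ and $\langle f\rangle=0$. Let $F_l$ be the $l$-fold zero-mean primitive of $f$.*

*(a) Suppose that $V=\sum_{a=1}^db_a\sin ax$ with all $b_a>0$, or that $V'^2$ has no vanishing Fourier coefficient of even order. Then the spectrum is simple for almost every $\omega$. If also $f$ or $V$ is even about some point, then at these frequencies $J=0$ for every initial state.*

*(b) Let $V$ be any smooth potential for which*
$$\kappa=2K^3\,\langle V'V''^2\rangle\,\langle F_1^2F_3\rangle\neq0. \tag{3}$$
*Then for almost every $\omega$ the spectrum is simple and every Floquet state has $v\ne0$.*

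The model (1) is covered by part (a); for $\alpha<0$ replace $x$ by $x+\pi$ and $K$ by $-K$. It has $\langle V'V''^2\rangle=3\alpha/2$ and $\langle F_1^2F_3\rangle=9\beta/32$, so $\kappa=\frac{27}{32}\alpha\beta K^3$. Since $\sin$ is even about $\pi/2$, we obtain the following.

**Corollary.** *In the model (1), for every $K\neq0$, $\alpha$, $\beta$ and almost every $\omega$, the current vanishes for all initial states if and only if $\alpha\beta=0$. If $\alpha\beta\ne0$, every Floquet state has $v\neq0$, and $J\ne0$ on an open dense set of initial states.*

If the second harmonics in (1) carry phases $\phi$ and $\vartheta$, then $\kappa$ is multiplied by $\cos\phi\cos\vartheta$. Condition (3) then says exactly that neither $V$ nor $f$ has a reflection symmetry.

That symmetry breaking produces a quantum current has, to our knowledge, rested on numerics and perturbation theory [3,5,6]. Rigorous work on such driven systems has excluded absolutely continuous spectrum [7] and established pure point spectrum at small coupling [8]. Theorem 1(a) is preparatory; the main assertions are those on multiplicities and velocities. For finite matrices they would follow from analyticity in $\omega$, but here avoided crossings can be dense [9]. We therefore pass through complex frequencies and return by Privalov's uniqueness argument, a device used for KAM curves in [10].

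Put $s=1/\omega$, so that
$$i\partial_\theta\psi=sH(\theta)\psi. \tag{4}$$
Let $U_s$ be the propagator from $\theta=0$ to $2\pi$. By the Dyson series it is defined and strongly continuous for $\operatorname{Im}s\le0$. For $\operatorname{Im}s<0$ the equation is parabolic: solutions are smooth for $\theta>0$, and $U_s$ is compact and holomorphic in $s$. Let $e_n$ be the plane waves and $P_N$ the projection onto those with $|n|\le N$. Let $c_N=(2N^2+2N+1)/4$, the midpoint between the free levels $N$ and $N+1$.

**Lemma 1.** *For almost every $s_0>0$ there are $C$ and $N_0>2C$, and nested orthogonal projections $Q_N(\theta)\uparrow1$, $N\geq N_0$, with these properties. They have rank $2N+1$, are periodic in $\theta$, and are transported by (4) at $s=s_0$. With $\Sigma_N=2Q_N-1$,*
$$\{c_N-H,\Sigma_N\}\ge N-C,\qquad\|[H,\Sigma_N]\|\le C. \tag{5}$$
*The operator $\Lambda=\sum_{N\ge N_0}(1-Q_N)$ differs from $|p|$ by a bounded operator, uniformly in $\theta$. The same holds at $s_0=0$ with $Q_N=P_N$.*

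*Proof.* The case $s_0=0$ is immediate. Otherwise fix a compact interval $I\subset(0,\infty)$. We start with a standard normal form [7,11]. Say that a $\theta$-periodic operator $X$, holomorphic in $s$ near $I$, has order $r$ if
$$|\partial_\theta^jX_{nn'}|\le C_{jl}(1+|n|)^r(1+|n-n'|)^{-l}\quad\text{for all }j,l.$$
Orders add under products, and operators of order zero are bounded. A commutator with $p^2$ raises the order by at most one. If $S$ has negative order, $e^S-1$ has the same order.

Suppose the Hamiltonian is $p^2/2+Z+R$, where $Z$ has order zero and commutes with $p^2$, and $R$ has order $-r\leq0$. Initially $Z=0$ and $R=W$. Set $S_{nn'}=-2R_{nn'}/(n^2-n'^2)$ for $|n|\ne|n'|$, and $S_{nn'}=0$ otherwise. Since $|n^2-n'^2|\ge|n|+|n'|$, the operator $S$ has order $-r-1$. It is anti-Hermitian for real $s$. The substitution $\psi\to e^S\psi$ cancels the entries of $R$ with $|n|\neq|n'|$, and we add the other entries to $Z$. All new terms, including $-is^{-1}e^{-S}\partial_\theta e^S$, have order $-r-1$.

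Ten such steps give a periodic unitary $G$ and a new Hamiltonian $h=p^2/2+Z+R$ with $R$ of order $-10$. Since $G-1$ has order $-1$, both $G^*HG-p^2/2$ and $G^*|p|G-|p|$ are bounded.

Let $h_m=p^2/2+Z+P_mRP_m$. Over one period its propagator is within $O(m^{-10})$ of that of $h$. Its monodromy is $X_m\oplus u_{m+1}\oplus u_{m+2}\oplus\cdots$, where $X_m$ acts on $\operatorname{Ran}P_m$ and $u_n$ on the span of $e_{\pm n}$. The eigenvalues of these analytic unitary matrices can be written $e^{-2\pi iE(s)}$ with $E$ analytic [12]. The derivative $E'$ is the period average of the expectation of $\partial_s(sh_m)$. Thus $-C\le E'\le m^2/2+C$ for $X_m$, while $|E'-(m+1)^2/2|\le C$ for $u_{m+1}$.

For large $m$, the difference of two such phases therefore has slope between $m/2$ and $m^2$. It lies within $m^{-4}$ of an integer on $O(m^2)$ intervals of length $O(m^{-5})$, and there are $O(m)$ pairs. By the Borel–Cantelli lemma, almost every $s_0\in I$ satisfies
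$$\operatorname{dist}(\operatorname{spec}X_m,\operatorname{spec}u_{m+1})\ge m^{-4}\quad\text{for all }m\ge N_0. \tag{6}$$
We take $N_0$ large and measurable in $s_0$.

Fix $N\ge N_0$. For each $m\ge N$ we mark $2N+1$ eigenvalues of $X_m$, at distance at least $m^{-4}$ from its other eigenvalues. For $m=N$ all are marked. Since $X_{m+1}=X_m\oplus u_{m+1}+O(m^{-10})$, condition (6) shows that the marked group persists in $X_{m+1}$, with separation at least $m^{-4}-Cm^{-10}\ge(m+1)^{-4}$.

Let $Q^m$ be the spectral projection of the marked group. Integrate the resolvents around the $m^{-4}/2$-neighbourhood of this group. The contour has length $O(m^{-3})$ and the resolvents are $O(m^4)$, so $\|Q^{m+1}-Q^m\|\le Cm^{-5}$. The same bound holds at each $\theta$ when $Q^m$ is transported by $h_m$.

These differences act in $\operatorname{Ran}P_{m+1}$, and $Q^N(\theta)=P_N$. Hence $Q^m(\theta)$ converges to a periodic projection $\tilde Q_N(\theta)$, transported by $h$, with
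$$\|\tilde Q_N-P_N\|\le CN^{-4},\qquad\|p^2(\tilde Q_N-P_N)\|\le CN^{-2}.$$
The $\tilde Q_N$ commute, being limits of spectral projections of the same matrices. They are nested, because $(1-\tilde Q_{N+1})\tilde Q_N$ is a projection of norm less than one. Put $Q_N=G\tilde Q_NG^*$. The remaining claims follow from the last two bounds, together with $\{c_N-p^2/2,\,2P_N-1\}\ge N$ and $\sum_{N\ge0}(1-P_N)=|p|$. ∎

We now leave the real axis. Let $\mathcal G_N$ be the set of these $s_0$ with $N_0\le N$, where $N$ is so large that $0\in\mathcal G_N$. Let $\Gamma=\{\eta-iy:\ y>0,\ |\eta|\le y\}$. Let $\mathcal D_N$ be the open set of $s$ with $\operatorname{Im}s<0$ for which $U_s$ has no eigenvalue on the circle $|\lambda|=e^{2\pi c_N\operatorname{Im}s}$ and exactly $2N+1$ outside it, counted algebraically. We call these eigenvalues the *cluster*.

**Lemma 2.** *If $s_0\in\mathcal G_N$, then $s_0+\Gamma\subset\mathcal D_N$. For $s$ in this cone there is a projection $L$ onto $\operatorname{Ran}Q_N(0)$, with $\|L\|\le\sqrt2$, such that*
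$$LU_s=\hat U_sL,\qquad\hat U_s:=LU_s|_{\operatorname{Ran}Q_N(0)}, \tag{7}$$
*and the spectrum of $\hat U_s$ is the cluster.*

*Proof.* We use an inertia argument of Lyapunov–Stein type. Let $\psi$ solve (4) with $s=s_0+\eta-iy$. Since $i\partial_\theta\Sigma_N=s_0[H,\Sigma_N]$, the terms containing $s_0$ cancel, and (5) gives
$$\partial_\theta\big[e^{2yc_N\theta}(\psi,\Sigma_N\psi)\big]=e^{2yc_N\theta}\big(\psi,(y\{c_N-H,\Sigma_N\}+i\eta[H,\Sigma_N])\psi\big)\ge y(N-2C)e^{2yc_N\theta}\|\psi\|^2 .$$
So the compact operator $\mathcal T=e^{2\pi yc_N}U_s$ strictly increases the form $q(\psi)=(\psi,\Sigma_N(0)\psi)$ on nonzero vectors. In particular it has no eigenvalue of modulus one.

Let $\mathcal U$ and $\mathcal S$ be its spectral subspaces outside and inside the unit circle. Backward iteration shows that $q$ is positive definite on $\mathcal U$, so $\dim\mathcal U\le2N+1$. Forward iteration shows that $q$ is negative definite on $\mathcal S$, so $\operatorname{codim}\mathcal S\ge2N+1$. Both numbers therefore equal $2N+1$.

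Write $Q=Q_N(0)$ and let $L$ project onto $\operatorname{Ran}Q$ along $\mathcal S$. Invariance of $\mathcal S$ gives (7) and the spectrum of $\hat U_s$. The vector $\xi=\psi-L\psi$ lies in $\mathcal S$, so $\|Q\xi\|\le\|(1-Q)\xi\|=\|(1-Q)\psi\|$. Hence $\|L\psi\|\le\|Q\psi\|+\|(1-Q)\psi\|\le\sqrt2\|\psi\|$. ∎

To continue the velocities as well, replace $p$ by $p+k$ with small complex $k$. The cluster polynomial $\chi(\lambda)=\prod_j(\lambda-\lambda_j)$ is holomorphic in $(s,k)$. For a simple $\lambda_j$, first-order perturbation theory at $k=0$ gives
$$v_j:=\frac{i\,\partial_k\lambda_j}{2\pi s\lambda_j}=\frac{\langle(\tilde\varphi_j,p\varphi_j)\rangle}{\langle(\tilde\varphi_j,\varphi_j)\rangle}, \tag{8}$$
where $\varphi_j$ and $\tilde\varphi_j$ are the Floquet solutions of (4) and of its adjoint. At $k=0$ define
$$\Delta_N(s)=\prod_{i<j}(\lambda_i-\lambda_j)^2,\qquad\Pi_N(w;s)=\Delta_N(s)\prod_j(w-v_j).$$
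Both are holomorphic on $\mathcal D_N$. For $\Pi_N$ this holds because, up to a fixed sign, it equals the symmetric function
$$\prod_j\Big[w\chi'(\lambda_j)+\frac{i\,\partial_k\chi(\lambda_j)}{2\pi s\lambda_j}\Big].$$

**Lemma 3.** *Let $0<s_0\in\mathcal G_N$, and let $s\to s_0$ within $s_0+\Gamma$. The cluster tends to the spectrum of $U_{s_0}$ on $\operatorname{Ran}Q_N(0)$. If the spectrum of $U_{s_0}$ is simple, the numbers (8) tend to the corresponding velocities.*

*Proof.* On the finite-dimensional space $\operatorname{Ran}Q_N(0)$ we have $\hat U_s-U_{s_0}=L(U_s-U_{s_0})\to0$. This proves the first claim.

For the second, normalize $\|\varphi_j(0)\|=1$. The identity $\partial_\theta\|\varphi_j\|^2=-2y(\varphi_j,H\varphi_j)$ gives
$$2y\int_0^{2\pi}(\varphi_j,H\varphi_j)\,d\theta=1-|\lambda_j|^2\le4\pi yc_N .$$
Since $H$ is bounded below and $|\lambda_j|\to1$, it also gives $\|\varphi_j(\theta)\|\to1$ uniformly on $[0,2\pi]$. Thus $\varphi_j$ is bounded in $L^2(d\theta;\mathcal H^1)$, and by (4) its derivative is bounded in $L^2(d\theta;\mathcal H^{-1})$. By the Aubin–Lions lemma the family is relatively compact in $L^2(d\theta\,dx)$.

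Every limit point is a normalized solution at $s_0$ with the limiting multiplier. By simplicity it is the corresponding Floquet state, up to a phase. The same applies to $\tilde\varphi_j$. Strong convergence of $\tilde\varphi_j$ and weak convergence of $p\varphi_j$ along subsequences allow us to pass to the limit in (8). ∎

**Lemma 4.** *Let $g$ be holomorphic on $\mathcal D_N$. Suppose that $g(s)\to0$ as $s\to s_0$ within $s_0+\Gamma$, for all $s_0$ in a subset of $\mathcal G_N$ of positive measure. Then $g=0$ on $\mathcal G_N+\Gamma$.*

*Proof.* This is Privalov's argument [13]. By Egorov's theorem the convergence is uniform on a compact subset $\mathcal E$ of positive measure. The region
$$\operatorname{dist}(\operatorname{Re}s,\mathcal E)<-\operatorname{Im}s<\operatorname{diam}\mathcal E$$
is a Jordan domain with rectifiable boundary, and its closure lies in $\mathcal E\cup(\mathcal E+\Gamma)$. So $g$ is continuous on the closure and vanishes on a boundary set of positive length. By the F. and M. Riesz theorem [13], such a function is zero. Any two of the cones overlap in an open set, so $g$ vanishes on all of them. ∎

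*Proof of Theorem 1.* (a) Diagonalizing $U_{s_0}$ on the ranges of $Q_{N_0}$ and $Q_{N+1}-Q_N$ gives a complete set of Floquet states. The expectation of $\Lambda(\theta)$ is conserved, so the finite-time averages of the current are quadratic forms bounded on $\mathcal H^{1/2}$ uniformly in $\tau$. Also $Q_N\Psi\to\Psi$ in $\mathcal H^{1/2}$, because the $Q_N$ are spectral projections of $\Lambda$. It therefore suffices to treat finite sums of Floquet states. For these, cross terms with different multipliers average to zero, and the others have periodic integrands. This gives the existence of $J$, and (2).

(b) Suppose that $\Delta_N\equiv0$ on $\mathcal G_N+\Gamma$ for infinitely many $N$. Then Lemma 3 gives a degeneracy at almost every $s_0$. Otherwise, Lemmas 3 and 4 show that for every large $N$ the spectrum on $\operatorname{Ran}Q_N$ is simple at almost every $s_0\in\mathcal G_N$. Then the whole spectrum is simple almost everywhere.

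(c) Apply Lemmas 3 and 4 to each coefficient of $\Pi_N(w;s)$. Its boundary value is zero almost everywhere on $\mathcal G_N$, or almost nowhere. The number of zero velocities in $\operatorname{Ran}Q_N$ is the order of the root $w=0$, so it is almost everywhere constant. Now let $N\to\infty$. ∎

The cone with vertex $s_0=0$ is one of those in Lemma 4. The alternatives of Theorem 1 can therefore be decided by the high-frequency expansion [14], which need not converge. (For a classical tilting ratchet, transport was computed by such an expansion in [15].) Take $W$ as in Theorem 2, and put $A=(p+k)^2/2$, $B=KV$ and $D=-i\partial_\theta$. We solve
$$e^{-S}(D+sA+sfB)e^S=D+sH_{\rm eff},\qquad H_{\rm eff}=A+\sum_{j\ge1}s^jH_j,$$
in formal powers of $s$, with $S(\theta)$ periodic and of zero mean. At each order, the mean of the equation determines a coefficient of $H_{\rm eff}$, and the oscillating part determines one of $S$.

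Each $H_j$ is $i^j$ times a real Lie polynomial of degree $j+1$ in $A$ and $B$, and is Hermitian for real $k$. Complex conjugation sends $H_j(k)$ to $(-1)^jH_j(-k)$. Every commutator lowers the differential order by one. So a term of $H_j$ with $r$ factors $B$ has differential order at most $j+2-2r$, and it vanishes unless
$$r\le(j+2)/2. \tag{9}$$
The part of $S$ linear in $B$ is
$$S^{(1)}=\sum_{l\ge1}(-is)^lF_l\operatorname{ad}_A^{l-1}B .$$
No $H_j$ has a linear part, since $\langle f\rangle=0$. The quadratic part of $H_{\rm eff}$ is $\frac12\langle[fB,S^{(1)}]\rangle$, and it contains only even powers of $s$ because $\langle fF_l\rangle=0$ for odd $l$. Together with (9) and the conjugation rule, this gives
$$H_1=H_3=0,\qquad H_2=\tfrac12K^2\langle F_1^2\rangle V'^2,\qquad H_5=\tfrac12\{\gamma(x),p+k\}, \tag{10}$$
where $\gamma$ is real and proportional to $K^3$. The cubic part of $H_4$ is multiplication by a real combination of products $V^{(a)}V^{(b)}V^{(c)}$ with $a+b+c=4$.

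Next apply static degenerate perturbation theory to $H_{\rm eff}$, in the form given by the direct rotation of spectral projections [12]. For $|k|\le1/4$ no denominator vanishes. We obtain a scalar series $M_0$ for $e_0$, and a matrix series $M_n$ for each doublet $e_{\pm n}$, with coefficients holomorphic in $k$. For real $k$,
$$M_n=\mu_n+\begin{pmatrix}\delta_n&g_n\\g_n^*&-\delta_n\end{pmatrix},\qquad\rho_n:=(\delta_n^2+|g_n|^2)^{1/2}.$$
At $k=0$ the formal quasienergies are $M_0$ and $\mu_n\pm\rho_n$. When $\rho_n\neq0$, the formal velocities are $\partial_kM_0$ and
$$\partial_k\mu_n\pm\rho_n^{-1}\big(\delta_n\partial_k\delta_n+\operatorname{Re}g_n^*\partial_kg_n\big). \tag{11}$$

**Lemma 5.** *If no $\rho_n$ is the zero series, the spectrum is simple for almost every $\omega$. If in addition no formal velocity is the zero series, then for almost every $\omega$ every Floquet state has $v\neq0$.*

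*Proof.* Let $s=-iy\to0$. For complex $|k|\le1/4$, the real part of $(n+k)^2/2$ stays at distance at least $N/4$ from $c_N$, on the same side as $n^2/2$. So the proof of Lemma 2 applies with $Q_N=P_N$, uniformly in $k$, once $N>4\|W\|_\infty$.

Truncate the two formal transformations at an arbitrarily high order $\ell$. This gives a periodic map $\Xi(\theta)=1+O(s)$ from $\operatorname{Ran}P_N$ into smooth functions, with
$$(D+sA+sfB)\,\Xi=s\,\Xi M+O(s^\ell),$$
where $M$ is the truncation of $M_0\oplus\dots\oplus M_N$. By Duhamel's formula, $U_s\Xi(0)=\Xi(0)e^{-2\pi isM}+O(s^\ell)$. Apply $L$ and use (7). Since $L\Xi(0)=1+O(s)$, the matrix $\hat U_s$ is similar to $e^{-2\pi isM}+O(s^\ell)$.

Thus $\chi$ has its formal counterpart as asymptotic series, and by Cauchy's estimate so does $\partial_k\chi$. The same then holds for $\Delta_N$ and $\Pi_N$. Different blocks have different leading terms $n^2/2$, so the first hypothesis gives $\Delta_N\not\equiv0$ on $\Gamma$. The second gives $\Pi_N(0;\cdot)\not\equiv0$. Lemmas 3 and 4 finish the proof. ∎

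*Proof of Theorem 2(a).* We show that $g_n\ne0$ at $k=0$. By (10), its coefficient of $s^2$ is a nonzero multiple of the Fourier coefficient of $V'^2$ of order $2n$. This settles the second class of potentials.

Let $V$ now be a sine polynomial of degree $d$ with positive coefficients, and put $\ell=\lceil n/d\rceil$. The coefficient of $s^{2\ell}$ in $g_n$ is a sum over momentum paths from $-n$ to $n$, whose steps are matrix elements of the $H_j$. To a step of $H_j$ that increases the momentum by $a$, assign the deficit $jd-a$.

A term with $r$ factors $B$ has $a\le rd$. By (9) and (10), the deficit is at least $0$ for $H_2$, at least $d$ for the cubic part of $H_4$, and at least $2d$ for every other term. The deficits along a path add up to $2\ell d-2n<2d$. So a path consists of $H_2$ steps and at most one cubic $H_4$ step, and each step strictly increases the momentum.

All intermediate momenta thus satisfy $|n'|<n$, and the weight $\prod2/(n^2-n'^2)$ of the path is positive. The cubic part of $H_4$ is a real odd function, so a path containing it contributes an imaginary number. The Fourier coefficients of $V'^2$ are nonnegative, and are positive at the orders $2,4,\dots,2d$. Hence the other paths contribute nonnegative numbers. The path with $\ell-1$ steps $2d$ and one step $2n-2d(\ell-1)$ contributes a positive number. The real part of the coefficient is therefore positive, and Lemma 5 gives simplicity.

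The symmetry argument of [1,3] now applies. If $f$ is even about $\theta_*$, the map $\varphi(\theta)\mapsto\varphi(2\theta_*-\theta)^*$ preserves the equation and the multiplier, and reverses $v$. If $V$ is even about a point, the spatial reflection does the same. Simplicity forces $v=0$, and (2) gives $J=0$. ∎

*Proof of Theorem 2(b).* We first show that $\langle\gamma\rangle=\kappa$. Since $H_{\rm eff}-A=O(K^2)$, the term of order $K^3s^5$ in $M_0$ is $k\langle\gamma\rangle s^5$. We compute it again by Rayleigh–Schrödinger theory in $K$ for the operator $D/s+A+fB$.

The first-order correction to the constant function is
$$u=K\sum_{l\ge1}(-is)^lF_l\,Y^{l-1}V,\qquad Y=kp+p^2/2 .$$
The third-order quasienergy is $K\langle fV|u|^2\rangle$, averaged over $x$ and $\theta$. Its coefficient of $s^5$ is
$$2K^3\Big[-\langle fF_1F_4\rangle\langle V^2\operatorname{Im}Y^3V\rangle+\langle fF_2F_3\rangle\big\langle V\operatorname{Im}[(YV)^*Y^2V]\big\rangle\Big].$$
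Taking the part linear in $k$,
$$\langle\gamma\rangle=K^3\Big[\tfrac32\langle fF_1F_4\rangle\langle V^2V^{(5)}\rangle+\tfrac12\langle fF_2F_3\rangle\langle VV'V^{(4)}-2VV''V'''\rangle\Big].$$
Put $I_V=\langle V'V''^2\rangle$ and $I_f=\langle F_1^2F_3\rangle$. Integration by parts gives
$$\langle VV''V'''\rangle=-\tfrac12I_V,\qquad\langle VV'V^{(4)}\rangle=\tfrac52I_V,\qquad\langle V^2V^{(5)}\rangle=-5I_V,$$
$$\langle fF_1F_4\rangle=-\tfrac12I_f,\qquad\langle fF_2F_3\rangle=-I_f .$$
Hence $\langle\gamma\rangle=K^3(\frac{15}4-\frac74)I_VI_f=\kappa$.

By (10), $A+s^5H_5=\frac12(p+k+s^5\gamma)^2+O(s^{10})$. A periodic gauge transformation, which we absorb into $\Xi$, replaces $\gamma$ by its mean. The drive thus threads the ring with an effective flux $\Phi=\kappa s^5$:
$$H_{\rm eff}(k)=H^{\rm e}(k+\Phi)+O(s^6),\qquad H^{\rm e}=A+s^2H_2+s^4H_4 .$$
Consequently $M_n(k)=M_n^{\rm e}(k+\Phi)+O(s^6)$, where $M_n^{\rm e}$ is computed from $H^{\rm e}$.

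Complex conjugation maps $H^{\rm e}(k)$ to $H^{\rm e}(-k)$ and exchanges $e_n$ with $e_{-n}$. So $M_0^{\rm e}$, $\mu_n^{\rm e}$ and $g_n^{\rm e}$ are even in $k$, and $\delta_n^{\rm e}$ is odd. Up to $O(s^2)$ they equal $k^2/2$, $(n^2+k^2)/2$, $0$ and $nk$, respectively. At $k=0$ we obtain
$$\partial_kM_0=\Phi+O(s^6),\qquad\partial_k\mu_n=\Phi+O(s^6),$$
$$\delta_n=n\Phi+O(s^6),\qquad\partial_k\delta_n=n+O(s^2),\qquad g_n=O(s^2),\qquad\partial_kg_n=O(s^6).$$
Thus $\rho_n$ is a nonzero series whose leading power lies between $s^2$ and $s^5$. The velocities (11) equal
$$O(s^5)\pm\frac{n^2\Phi+O(s^6)}{\rho_n}.$$
The second term has a leading power no higher than $s^3$, so neither velocity vanishes. Nor does $\partial_kM_0$. Lemma 5 applies. ∎

In this case (2) is a nonzero continuous quadratic form on $\mathcal H^{1/2}$. Its zero set is closed and nowhere dense, which gives the last assertion of the Corollary.

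Simplicity is not automatic, as $V=\sin3x$ with an even drive shows. Translation by $2\pi/3$ commutes with the evolution, and time reversal exchanges the sectors $n\equiv1$ and $n\equiv-1\pmod3$. Every quasienergy in these sectors is then degenerate, for all $K$ and $\omega$. The symmetry only pairs states of opposite velocity, and the second alternative of Theorem 1(b) occurs.

Our results concern noninteracting particles and infinite averaging times, so they are compatible with the long transients reported in [4]. They leave out a null set of frequencies and do not decide a prescribed value, such as the $\omega=1$ of the simulations in [1,2]. For $\alpha\beta\neq0$ they do not exclude a cancellation in (2) for one particular initial state, such as the uniform one.

---

[1] G. Benenti, G. Casati, S. Denisov, S. Flach, P. Hänggi, B. Li, and D. Poletti, Phys. Rev. Lett. **104**, 228901 (2010); arXiv:0912.3667.

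[2] C. E. Creffield and F. Sols, Phys. Rev. Lett. **103**, 200601 (2009).

[3] S. Denisov, L. Morales-Molina, S. Flach, and P. Hänggi, Phys. Rev. A **75**, 063424 (2007).

[4] C. E. Creffield and F. Sols, Reply to the Comment by Benenti *et al.*, arXiv:1001.2028.

[5] S. Denisov, S. Flach, and P. Hänggi, Phys. Rep. **538**, 77 (2014).

[6] M. Heimsoth, C. E. Creffield, and F. Sols, arXiv:1003.5868.

[7] J. S. Howland, Ann. Inst. H. Poincaré Phys. Théor. **50**, 309 and 325 (1989); G. Nenciu, *ibid.* **59**, 91 (1993).

[8] J. Bellissard, *États localisés du rotateur pulsé*, Journées Équations aux dérivées partielles (1990); P. Duclos and P. Šťovíček, Commun. Math. Phys. **177**, 327 (1996).

[9] D. W. Hone, R. Ketzmerick, and W. Kohn, Phys. Rev. A **56**, 4045 (1997).

[10] S. Marmi and D. Sauzin, arXiv:0706.0138; C. Carminati, S. Marmi, and D. Sauzin, arXiv:1104.2979.

[11] D. Bambusi, B. Grébert, A. Maspero, and D. Robert, J. Eur. Math. Soc. **23**, 557 (2021).

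[12] T. Kato, *Perturbation Theory for Linear Operators*, Chaps. I and II (Springer, 1976).

[13] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed., Chaps. II and III (Cambridge University Press, 1998).

[14] S. Rahav, I. Gilary, and S. Fishman, Phys. Rev. A **68**, 013820 (2003); A. Eckardt and E. Anisimovas, New J. Phys. **17**, 093039 (2015).

[15] A. P. Itin and A. I. Neishtadt, arXiv:1202.5616.
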